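# Decomposition and cut elimination for the exponentials at single-exponential cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Straßburger and Guglielmi proved that every derivation of SNEL can be rearranged into eleven phases, but gave no bound on the size of the result. We show that size $2^{n^{O(1)}}$ suffices, and that this is optimal up to the degree of the polynomial. The theorem holds with any consistent system of linear rules in place of the multiplicative rules of SNEL, and fails for every inconsistent one. The same method gives single-exponential cut elimination for NEL and MELL, and double-exponential cut elimination for full propositional linear logic.

## 1. Introduction

### Known results

System SNEL combines Guglielmi's logic BV with the exponentials of linear logic. Its rules are recalled in Section 2. The main theorem of Straßburger and Guglielmi [SG11] says that if $R$ is derivable from $T$, then it is derivable in each of the following forms. Phases are listed from premise to conclusion, and h is the *hard core* {s, q↓, q↑, p↓, p↑}.

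| Form | Phases |
|---|---|
| I | e↓, g↑, b↑, ai↓, w↓, h, w↑, ai↑, b↓, g↓, e↑ |
| II | g↑, b↑, e↓, w↓, ai↓, h, ai↑, w↑, e↑, b↓, g↓ |
| III | e↓, g↑, b↑, w↑, ai↓, h, ai↑, w↓, b↓, g↓, e↑ |
| IV | g↑, b↑, w↑, e↓, ai↓, h, ai↑, e↑, w↓, b↓, g↓ |

Form II was known earlier for MELL [Str03a]. Form IV gives cut elimination for NEL [GS11], of which Atkey and Kokke later gave a semantic proof [AK24]. A different decomposition, into up and down fragments, was recently proved for linear, classical and modal logics [Str26].

The proof in [SG11] permutes rules, terminates by a multiset ordering, and states no size bound. Ordinary cut reduction for the exponentials simulates typed β-reduction [Gir87], so its cost is non-elementary [Sta79]. Eliminating cuts from linear logic is known to cost at least an exponential [AJ26].

To my knowledge, no elementary upper bound was known for decomposition, or for cut elimination in NEL, MELL or full linear logic (LL). Such bounds exist for intuitionistic propositional logic [Hud92], where the end formula alone bounds the size of a shortest proof. In our setting the end formula gives no elementary bound: MELL is TOWER-hard [LS15], and LL and NEL are undecidable [LMSS92, Str03b].

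### New results

Size means the total number of symbols.

**Theorem 1.** For every SNEL derivation of size $n$ and each of the forms I–IV, there is a derivation of that form, with the same premise and conclusion, of size $2^{n^{O(1)}}$. For some derivations, all four forms require size $2^{\Omega(\sqrt n)}$.

The next theorem replaces {s, q↓, q↑} by an arbitrary *base* $H$ of linear rules, giving a system $\mathsf S(H)$ (Section 2).

**Theorem 2.** For every base $H$ the following are equivalent.

1. $H$ is *acyclic*: $a\otimes a^\perp$ is not derivable from $\circ$ using $H$, ai↓ and ai↑.
2. Every derivation of $\mathsf S(H)$ of size $n$ can be put in each of the forms I–IV with size $2^{n^{O(1)}}$.
3. Every derivation of $\mathsf S(H)$ can be put in at least one of these forms.
4. $\mathsf S(H)$ is consistent: it does not derive an atom from $\circ$.

**Theorem 3.**

(a) Every NEL proof with cuts of size $n$ can be replaced by a cut-free one of size $2^{n^{O(1)}}$.

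(b) Suppose $G$ has a proof of size $n$ in the sequent calculus of propositional LL. Then it has a cut-free, tree-like proof of size $2^{2^{n^{O(1)}}}$. If $G$ contains no &, and in particular for MELL, size $2^{n^{O(1)}}$ suffices.

Like the statement in [SG11], these theorems preserve premise and conclusion. Our construction does not preserve the denotation of a proof. For cut elimination this is unavoidable, since short typed terms denote Church numerals of non-elementary size.

### Method and credits

Cut reduction answers a request for $A$ by copying the box that produced that particular $!A$. We instead copy a box chosen by a precomputed schedule. The key point is that the schedule has polynomial length (Lemma 5).

The schedule is modelled on the ε-substitution method [Ack40]. Reading $!A$ as "some set of reusable hypotheses that proves $A$" comes from phase semantics [Gir87, Oka99]. Excluding cycles by reducing them to an impossible multiplicative derivation is an idea of [SG11]. Section 8 uses dyadic sequents [And92]. The decomposition theorem of [SG11] is not used.

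## 2. Setting

Formulas are built from atoms $a,a^\perp$, the unit $\circ$, the modalities $!,?$, and finitely many *base connectives* of positive arity, including $\otimes$ and $⅋$. Each base connective $f$ has a dual $f^\perp$. Negation is defined by De Morgan's laws, with $\circ^\perp=\circ$. We write $A\multimap B$ for $A^\perp ⅋ B$. The empty tensor is $\circ$.

The *equations* are associativity and commutativity of $\otimes$ and $⅋$, and $f(\circ,\dots,A,\dots,\circ)=A$ for every base connective and argument position.

A *derivation* $A\to B$ is a sequence of formulas, each obtained from the previous one by applying a rule or an equation to a subformula. Equations are allowed in every phase. Leaving them implicit, as in [SG11], changes sizes only polynomially.

A *linear rule* is a scheme $l\to r$ built from base connectives and unnegated metavariables, each occurring exactly once on each side. A *base* is a set $H$ of linear rules, possibly infinite, with the following properties:

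- It is closed under contraposition.
- It contains s: $(A ⅋ C)\otimes B\to(A\otimes B) ⅋ C$.
- For every base connective $f$, it derives the schemes
$$\textstyle\bigotimes_i (A_i ⅋ B_i)\to f(\vec A) ⅋ f^\perp(\vec B),\qquad X\otimes f(\dots,A_i,\dots)\to f(\dots,X\otimes A_i,\dots).$$

The system $\mathsf S(H)$ consists of $H$ and these rules:

| | ↓ | ↑ |
|---|---|---|
| ai | $\circ\to a ⅋ a^\perp$ | $a\otimes a^\perp\to\circ$ |
| e | $\circ\to\ !\circ$ | $?\circ\to\circ$ |
| p | $!(A ⅋ B)\to\ !A ⅋\, ?B$ | $?A\otimes\, !B\to\ ?(A\otimes B)$ |
| w | $\circ\to\ ?A$ | $!A\to\circ$ |
| b | $?A ⅋ A\to\ ?A$ | $!A\to\ !A\otimes A$ |
| g | $??A\to\ ?A$ | $!A\to\ !!A$ |

The *hard core* h is $H$ together with p↓ and p↑. The *core* also contains the ai and e rules. A *flat* derivation has no modalities and uses only $H$, ai↓ and ai↑.

SNEL is the case with one further, self-dual connective $\triangleleft$. Its base consists of s, associativity of $\triangleleft$ in both directions, the rule

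$$\text{q↓}:\quad (A ⅋ C)\triangleleft(B ⅋ D)\to(A\triangleleft B) ⅋ (C\triangleleft D),$$

and its contrapositive q↑. Another base is the set of all linear rules valid in pomset logic. It is acyclic by Retoré's cut-elimination theorem [Ret97].

We use four standard constructions, all with polynomial overhead.

- **(F1)** The core derives $\circ\to A ⅋ A^\perp$ and $A\otimes A^\perp\to\circ$, by induction on $A$. These derivations are flat if $A$ has no modalities.
- **(F2)** Substituting formulas for atoms in a flat derivation gives a core derivation, by (F1).
- **(F3)** If the hole of a context $S\{\ \}$ is not under a modality, then $H$ derives $X\otimes S\{A\}\to S\{X\otimes A\}$. With s and (F1), this gives $(A\multimap B)\otimes S\{A\}\to S\{B\}$.
- **(F4)** A core derivation $A\otimes B\to\circ$ gives a core derivation $A\to B^\perp$, by (F1) and s.

## 3. Certificates

Let $\mathrm{Top}(A)$ be the set of formulas $B$ such that $!B$ or its negation $?B^\perp$ occurs in $A$ outside all modalities. Here formulas are compared literally, not modulo the equations. Let $\|A\|$ be one plus the number of modalities in $A$. Then

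$$\mathrm{Top}(A^\perp)=\mathrm{Top}(A),\qquad \|A\|\ge 1+\sum_{B\in \mathrm{Top}(A)}\|B\|. \tag{1}$$

Take a fresh atom $[B]$ for each formula $B$. Obtain $A^\flat$ from $A$ by replacing each outermost $!B$ by $[B]$, and each outermost $?B^\perp$ by $[B]^\perp$.

Let $M$ be a finite set of formulas closed under Top. A *box* is an expression $\Gamma\Rightarrow A$, where $A\in M$ and $\Gamma$ is a list of members of $M$. Write $[\Gamma]$ for the tensor of the atoms $[B]$ with $B$ in $\Gamma$.

A *certificate* is a list of boxes in which each box $\Gamma\Rightarrow A$ comes with a flat derivation

$$[\Gamma]\otimes\alpha_1\otimes\dots\otimes\alpha_r\to A^\flat. \tag{2}$$

Each $\alpha_i$ must be one of the following *axioms*, where $B\in M$:

- a dereliction $[B]\multimap B^\flat$;
- a weakening $[B]\multimap\circ$;
- a contraction $[B]\multimap[B]\otimes[B]$;
- a box axiom $[\Gamma']\multimap[A']$, where $\Gamma'\Rightarrow A'$ is an earlier box.

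**Lemma 4.** A derivation $T\to R$ of size $n$ in $\mathsf S(H)$ yields a certificate of size $n^{O(1)}$ whose last box is ${}\Rightarrow(T\multimap R)$.

*Proof.* Let $M$ consist of $T\multimap R$ and all $B$ such that $!B$ or $?B^\perp$ occurs in the derivation. Write $F\leadsto F'$ if we have a flat derivation $F^\flat\otimes\vec\alpha\to F'^\flat$ whose axioms refer only to the boxes listed so far.

By (F1) and (F3), this relation is transitive, closed under contraposition, and closed under base connectives. It is also closed under $!$. Given $F\leadsto F'$, append the box $F\Rightarrow F'$, whose derivation uses one more dereliction. Its box axiom gives $!F\leadsto\ !F'$. Closure under $?$ follows by contraposition.

It remains to treat the rules in the empty context.

- Equations, rules of $H$, and ai↓ need no axiom.
- w↑ needs a weakening.
- b↑ needs a contraction and a dereliction.
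- For e↓ and g↑, append the boxes ${}\Rightarrow\circ$ and $A\Rightarrow\ !A$, whose derivations are trivial.
- For p↓, append the box $A ⅋ B,\,B^\perp\Rightarrow A$, whose derivation uses two derelictions.

The other rules are contrapositives of these. Hence $T\leadsto R$, which gives the last box. Each step contributes $O(n)$ boxes and polynomially many flat steps on formulas of polynomial size. ∎

## 4. The schedule

This section uses only the set $M$ and the ordered list of boxes. A set $X\subseteq M$ *respects* $\Gamma\Rightarrow A$ if $\Gamma\subseteq X$ implies $A\in X$. Let $\mathrm{cl}(\Theta)$ be the least superset of $\Theta$ that respects all boxes.

For each $\Theta\subseteq M$ we define a *run*. It consists of tables $E_0=\emptyset,E_1,\dots$ of pairs, and sets $X_0,X_1,\dots\subseteq M$. Given $E_s$, define $X_s$ by recursion on $\|A\|$:

$$A\in X_s\iff A\in\Theta\ \text{ or }\ (A,\ X_s\cap\mathrm{Top}(A))\in E_s. \tag{3}$$

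If $X_s$ respects all boxes, the run stops. Otherwise let $\Gamma\Rightarrow A$ be the **first** box it does not respect, and put

$$E_{s+1}=E_s\cup\{(A,\ X_s\cap\mathrm{Top}(A))\}.$$

The tables grow, but the sets $X_s$ need not: a change in $\mathrm{Top}(A)$ can remove $A$.

**Lemma 5.** The run stops after at most $K=2\sum_{A\in M}\|A\|^2$ steps. Every $X_s$ is contained in $\mathrm{cl}(\Theta)$, and the last one equals $\mathrm{cl}(\Theta)$.

*Proof.* Each added pair is new, because $A\notin X_s$. Fix a finite initial part of the run. Let $e(A)$ be the number of added pairs with first component $A$. Let $c(A)$ be the number of steps at which the membership of $A$ changes. By (3),

$$c(A)\le d(A):=e(A)+\sum_{B\in\mathrm{Top}(A)}c(B).$$

We prove $d(A)\le2\|A\|^2$ by induction on $\|A\|$. If $\mathrm{Top}(A)$ is empty, then $d(A)\le1$.

Otherwise choose $B_0\in\mathrm{Top}(A)$ with $\|B_0\|$ largest. Let $L$ be the sum of $c(B)$ over the other members of $\mathrm{Top}(A)$. Their changes cut the run into at most $L+1$ intervals. On each interval, $X_s\cap\mathrm{Top}(A)$ takes at most two values. Thus $e(A)\le2L+2$, and

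$$\begin{aligned}d(A)&\le 2+c(B_0)+3L\le 2\Big(1+\|B_0\|^2+3\sum_{B\ne B_0}\|B\|^2\Big)\\&\le 2\Big(1+\Big(\sum_{B\in\mathrm{Top}(A)}\|B\|\Big)^2\Big)\le2\|A\|^2 .\end{aligned}$$

The third inequality uses $2\|B_0\|\,\|B\|\ge2\|B\|^2$, and the last uses (1). So the number of steps is $\sum_Ae(A)\le K$.

Suppose all first components in $E_s$ lie in $\mathrm{cl}(\Theta)$. Then $X_s\subseteq\mathrm{cl}(\Theta)$. The chosen box has $\Gamma\subseteq X_s$, so its conclusion also lies in $\mathrm{cl}(\Theta)$. This proves the inclusion by induction. The last set contains $\Theta$ and respects all boxes, so it equals $\mathrm{cl}(\Theta)$. ∎

A *state over* $\Theta$ is a pair $\sigma=(\Theta,s)$, where $s$ is a stage of the run for $\Theta$. Write $X_\sigma$ for the corresponding set. The *rank* of $\sigma$ is

$$\rho(\sigma)=(|M|-|\Theta|)(K+1)+s.$$

For $\Lambda\supseteq\Theta$, let $\sigma[\Lambda]$ be $\sigma$ if $\Lambda=\Theta$, and the last state over $\Lambda$ otherwise. Then $\rho(\sigma[\Lambda])\le\rho(\sigma)$. Put $X_\sigma(\Lambda)=X_{\sigma[\Lambda]}$. This equals $\mathrm{cl}(\Lambda)$ whenever $\Lambda\ne\Theta$.

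**Lemma 6.** Let $\sigma$ be a state over $\Theta$, and let $\Lambda\supseteq\Theta$.

(a) If $\Lambda'\supseteq\Lambda$, then $\Lambda\subseteq X_\sigma(\Lambda)\subseteq X_\sigma(\Lambda')$.

(b) If $A\in X_\sigma(\Lambda)\setminus\Lambda$, there are a state $\tau$ over $\Lambda$ and a box $\beta=(\Gamma\Rightarrow A)$ with $\rho(\tau)<\rho(\sigma)$ and $\Gamma\subseteq X_\tau$. Moreover, for every $\Lambda'\supseteq\Lambda$:

- $X_\tau(\Lambda')$ respects all boxes before $\beta$;
- $X_\tau(\Lambda')$ and $X_\sigma(\Lambda')$ agree on $\mathrm{Top}(A)$.

*Proof.* Part (a) follows from (3), Lemma 5 and the monotonicity of cl.

For (b), write $\sigma[\Lambda]=(\Lambda,t)$. By (3), the pair $(A,X_\sigma(\Lambda)\cap\mathrm{Top}(A))$ was added at some stage $t'<t$ of the run for $\Lambda$. Let $\tau=(\Lambda,t')$, and let $\beta$ be the box chosen at that stage. For $\Lambda'=\Lambda$, the claims hold by the choice of $\beta$ and of the added pair. For larger $\Lambda'$, both sets are $\mathrm{cl}(\Lambda')$. ∎

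Our inductions use the measure

$$h(\sigma,A)=\rho(\sigma)\cdot\big(1+\max_{B\in M}\|B\|\big)+\|A\|.$$

It orders pairs first by rank and then by $\|A\|$. By Lemma 5, it is polynomially bounded in the total size of $M$.

## 5. Unfolding a certificate

In this section $H$ is acyclic, and we fix a certificate of size $n^{O(1)}$.

The *expansions* of a formula are defined inductively. Atoms and $\circ$ expand to themselves. Base connectives and $?$ are expanded argument by argument. The expansions of $!A$ are generated by

$$U::=\circ\ \mid\ U\otimes U\ \mid\ !U\ \mid\ A^\dagger,$$

where $A^\dagger$ ranges over the expansions of $A$. A *$C$-item* is an expansion of $!C$, tagged with $C$. A *bundle over* $\Lambda$ is a tensor of items with tags in $\Lambda$.

**Proposition 7.** Let $\sigma_0$ be a state over $\Theta$, and let $A_0\in X_{\sigma_0}$. There are a bundle $U$ over $\Theta$, an expansion $V$ of $A_0^\perp$, and a core derivation $U\otimes V\to\circ$ of size $2^{n^{O(1)}}$.

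### Nets

A *wire* is a fresh atom, possibly with a *type* in $M$. We write $A[\vec w]$ for $A^\flat$ with each occurrence of an atom $[B]$ replaced by a wire of type $B$, keeping its sign.

A *node* is a modality-free formula $x_1\otimes\dots\otimes x_k\multimap O$, where the $x_i$ are wires, called its *inputs*. The unnegated wires in $O$ are its *outputs*. The negated wires in $O$ are its *ports*.

A *net* is a finite family of nodes, together with a flat derivation from their tensor to $\circ$. Each wire must occur exactly once as an output, and exactly once as an input or a port.

**Lemma 8.** Draw an edge from $\nu$ to $\nu'$ whenever an output of $\nu$ is an input of $\nu'$. For every net, this graph has no directed cycle.

*Proof.* Take a simple cycle with $k\ge1$ nodes. In the flat derivation, replace the $k$ wires of the cycle by $a$, and all other atoms by $\circ$. By the unit equations, each node on the cycle becomes $a^\perp ⅋ a$, and every other node becomes $\circ$.

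So a tensor of $k$ copies of $a^\perp ⅋ a$ derives $\circ$. Creating $k-1$ of the copies by ai↓ gives $a^\perp ⅋ a\to\circ$. The contrapositive is $\circ\to a\otimes a^\perp$, contradicting acyclicity. ∎

### Proof of Proposition 7

We use induction on $h(\sigma_0,A_0)$.

**Step 1: building a labelled net.** Start with three nodes, where the wires $\vec w$ are distinct:

- the *source* $x_0\otimes z_0$, which has no inputs;
- the *call* $x_0\multimap A_0[\vec w]$;
- the *goal* $z_0\multimap A_0[\vec w]^\perp$.

The wire $x_0$ has type $A_0$, and $z_0$ has no type. These nodes form a net by (F1) and (F3).

Later nodes are of two kinds. A *call* has the form $x\multimap A[\vec w]$, where $x$ has type $A$. A *router* has at least one input, and its right-hand side is a tensor of wires.

Each wire is given a state when it is created. All wires of a call have the same state, and the initial wires have state $\sigma_0$. Each wire also eventually receives a *label* $\Lambda\subseteq M$. We maintain this invariant:

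> **(I)** If a wire has label $\Lambda$ and state $\sigma=(\Theta',s)$, then $\Lambda\supseteq\Theta'$. If it also has type $B$, then $B\in X_\sigma(\Lambda)$.

Label $x_0$ and $z_0$ with $\Theta$, and mark the source as processed. While unprocessed nodes remain, use Lemma 8 to choose one with no unprocessed predecessor. Its inputs are already labelled. Let $\Lambda$ be the union of their labels. There are three cases.

*Case 1: a router.* Label all its outputs $\Lambda$ and mark it as processed.

*Case 2: the goal, or a call $x\multimap A[\vec w]$ with $A\in\Lambda$.* Give each output of type $B$ the label $\Lambda\cup\{B\}$. Mark the node as processed, and call it *kept*.

*Case 3: a call $x\multimap A[\vec w]$ with $A\notin\Lambda$.* We *unfold* it. Let $\sigma$ be the state of its wires. By (I), Lemma 6(b) applies and gives $\tau$ and $\beta=(\Gamma\Rightarrow A)$.

Trace the occurrences of the atoms $[B]$ through the derivation (2) of $\beta$. Linear rules and equations match occurrences bijectively, while ai↓ and ai↑ join two dual occurrences. So the occurrences form closed loops, and paths with both ends in the premise or conclusion. The two ends of a path have opposite signs if they are on the same side, and equal signs otherwise.

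Rename each path by its own fresh wire, of the corresponding type and of state $\tau$. This gives a flat derivation

$$g_1\otimes\dots\otimes g_k\otimes\alpha'_1\otimes\dots\otimes\alpha'_r\to A[\vec w']. \tag{4}$$

Replace the call by the following unprocessed nodes. Each $z$ below is a different fresh wire of state $\tau$, with no type.

- Each dereliction $\alpha_i'$ becomes a call.
- Each other axiom $\alpha'_i=(I\multimap O)$ becomes the router $z\otimes I\multimap O$.
- Each wire position of $A$, holding $w$ in the old call and $w'$ in (4), gets a router called a *connector*. It is $z\otimes w'\multimap w$ if the position is unnegated, and $z\otimes w\multimap w'$ otherwise.
- There is one *entry* router $x\multimap g_1\otimes\dots\otimes g_k\otimes\vec z$, where $\vec z$ lists all these wires $z$.

The result is again a net. The condition on occurrences follows from the signs of the path ends. The tensor of the new nodes flatly derives the old call, as follows. Switch the other new nodes into the right-hand side of the entry router, cancel the wires $z$, apply (4), and apply the connectors by (F3).

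*The invariant holds.* In Case 2 it follows from Lemma 6(a). For Case 1, consider the routers created by one unfolding, with data $\sigma,\Lambda,\tau,\beta$.

The entry router labels its outputs $\Lambda$, which is correct because $\Gamma\subseteq X_\tau$. Every other router has an input $z$, so its outputs receive some label $\Lambda'\supseteq\Lambda$. By Lemma 6(a), the type of each typed input lies in $X_\tau(\Lambda')$ or $X_\sigma(\Lambda')$, according to that input's state. This settles weakenings and contractions. Box axioms are settled because $X_\tau(\Lambda')$ respects the boxes before $\beta$. Connectors are settled because $X_\tau(\Lambda')$ and $X_\sigma(\Lambda')$ agree on $\mathrm{Top}(A)$.

*The process stops.* An unfolding creates polynomially many nodes, and the new calls have states of smaller rank. So the unfoldings form a tree of polynomial depth and polynomial branching. Each unfolding prepends a polynomial-size derivation, in the context of the other nodes. Hence the final net, including its flat derivation, has size at most some uniform bound $N=2^{n^{O(1)}}$. It contains only the source, routers and kept nodes.

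**Step 2: substituting bundles for wires.** We assign to each wire $w\ne z_0$ a bundle $U(w)$ over its label. The formula $U(z_0)$ will be such a bundle tensored with an expansion of $A_0^\perp$. We arrange that, under this substitution, every node other than the source is derivable from $\circ$ in the core.

*Ports.* Let $u$ be a port of a kept node, with type $B$, state $\sigma$ and label $\Lambda$. By (I), $B\in X_{\sigma[\Lambda]}$.

If the node came from an unfolding, then $\rho(\sigma[\Lambda])<\rho(\sigma_0)$. Otherwise $\sigma=\sigma_0$ and $B\in\mathrm{Top}(A_0)$. In both cases $h(\sigma[\Lambda],B)<h(\sigma_0,A_0)$. The induction hypothesis gives a core derivation

$$U_1\otimes\dots\otimes U_j\otimes V_u\to\circ,$$

where the $U_i$ are items with tags in $\Lambda$, and $V_u$ is an expansion of $B^\perp$. Put $U(u)=\ !U_1\otimes\dots\otimes\, !U_j$, keeping the tags. Using p↑ $j$ times, then this derivation, then e↑, we obtain $?V_u\otimes U(u)\to\circ$. By (F4),

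$$?V_u\to U(u)^\perp. \tag{5}$$

Every wire that is not a port is an input of exactly one node. We treat the nodes other than the source in reverse topological order, using Lemma 8. At each node, we define $U$ on the inputs from its values on the outputs.

*Routers.* The label of each output is the union of the input labels. Hand each item of each output to one input whose label contains its tag. Up to equations, the node becomes $Y\multimap Y$, which (F1) derives.

*Kept nodes.* Write the node as $x\multimap A[\vec w]$, where $A=A_0^\perp$ for the goal. Let $\Lambda$ be the label of $x$. Form $A^\dagger$ from $A$ as follows:

- at an output $y$ of type $B$, replace $!B$ by the tensor of the $B$-items of $U(y)$;
- at a port $u$ of type $B$, replace $?B^\perp$ by $?V_u$.

Then $A^\dagger$ is an expansion of $A$. Let $Y$ be the tensor of all remaining items of the outputs. Their tags lie in $\Lambda$, by Case 2. Put $U(x)=Y\otimes A^\dagger$. For a call we tag $A^\dagger$ with $A$. Since $A\in\Lambda$, this makes $U(x)$ a bundle over $\Lambda$.

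Move the items of $Y$ back to their positions by (F3), and apply (5) at the ports. This derives $U(x)\to A[U(\vec w)]$. By (F1), the substituted node is derivable from $\circ$.

*Conclusion.* The substituted source $U(x_0)\otimes U(z_0)$ has the required form $U\otimes V$. From it, derive the tensor of all substituted nodes. Then derive $\circ$ by applying (F2) to the flat derivation of the net.

**Step 3: size.** Let $W_h$ and $S_h$ bound the sizes of the premise and of the derivation constructed when the measure is at most $h$. Put $W_0=S_0=1$.

In Step 2, items are moved but never copied. Consider the wires on which $U$ is defined and whose producing node has not yet been treated. Initially these are the ports, and their formulas have total size $O(NW_{h-1})$. Treating a node $\nu$ replaces its outputs by its inputs, and raises the total by $O(|\nu|W_{h-1})$. So every $U(w)$ has size $O(NW_{h-1})$, and

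$$W_h=O(NW_{h-1}).$$

The derivation consists of standard constructions on formulas of size $(NW_{h-1})^{O(1)}$, and at most $N$ derivations from the induction hypothesis. Each of the latter is placed in a context of that size. Hence

$$S_h\le (NW_{h-1})^{O(1)}\,S_{h-1}.$$

Since $h\le n^{O(1)}$, the first recurrence gives $W_h\le2^{n^{O(1)}}$. The second then gives $S_h\le2^{n^{O(1)}}$. ∎

## 6. Separating the phases

**Lemma 9.** If $A^\dagger$ is an expansion of $A$, there is a derivation $A\to A^\dagger$ with phases g↑, b↑, w↑, of size polynomial in $|A|+|A^\dagger|$.

*Proof.* Fix a generation tree of $A^\dagger$, with $k$ nodes. Only the last clause of the grammar contributes no symbol, and consecutive uses of it descend in $A$. So $k\le(|A|+1)|A^\dagger|$.

For a formula $B$, let $\hat B$ be the result of replacing each $!$ by $!^k$. Derive $\hat A$ from $A$ by g↑.

Now follow the tree from the root. At a node of depth $d$ that generates an expansion of $!B$, we hold a formula $!^j\hat B$ with $k\ge j\ge k-d\ge1$.

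- For $\circ$, declare the formula garbage.
- For $U\otimes U'$, apply b↑ to get $!^j\hat B\otimes\, !^{j-1}\hat B$.
- For $!U$, continue under the outer $!$.
- For $B^\dagger$, apply b↑ $j$ times to expose $\hat B$, and declare the other factors garbage.

This takes at most $k^2$ steps, each adding at most $|\hat A|+1$ symbols. Every garbage formula begins with $!$, so w↑ erases it at the end. ∎

**Lemma 10.** A derivation without b and g rules can be transformed, with polynomial overhead, into one with phases

> e↓, w↓, ai↓, h, ai↑, w↑, e↑.

The phases w↓ and ai↓ may be swapped, and so may ai↑ and w↑. An e or w phase is empty if its rule did not occur in the original derivation.

*Proof.* A *pocket* is a formula generated by

$$P::=\circ\ \mid\ a ⅋ a^\perp\ \mid\ ?B\ \mid\ !P\ \mid\ P\otimes P,$$

where $B$ is arbitrary. A *padding* of $F$ tensors one pocket onto $F$ itself, and one onto the body of each modality of $F$.

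Pad the conclusion with units and work backwards. Given a step $F\to F'$ and a padding of $F'$, we choose a padding of $F$ that derives it without e↓, w↓ or ai↓.

- For equations, $H$, ai↑, w↑ and e↑, keep the pockets. Erased modalities get the pocket $\circ$.
- For p↓, use two switches to get $!((A ⅋ B)\otimes P\otimes P')\to\ !((A\otimes P) ⅋ (B\otimes P'))$, and then apply p↓.
- For p↑, use $?(A\otimes P)\otimes\, !(B\otimes\circ)\to\ ?(A\otimes B\otimes P)$.
- For e↓, w↓ and ai↓, the created formula, with its padding, is itself a pocket. Add it to the pocket of the nearest enclosing modality, or of the whole formula if there is none. Move it into place by (F3).

No pocket is copied, so the overhead is polynomial. The padded premise is derivable from the premise by e↓ steps, followed by w↓ and ai↓ steps in either order.

Now apply the dual construction to the rest of the derivation. It moves ai↑, w↑ and e↑ to the end, and otherwise adds only hard-core steps. ∎

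## 7. Proofs of Theorems 1 and 2

**(1) implies (2).** Given $T\to R$, take the certificate of Lemma 4. Its last box shows that $T\multimap R$ lies in $\mathrm{cl}(\emptyset)$. Apply Proposition 7 to the last state over $\emptyset$.

The bundle is empty. So we get a core derivation $T^\dagger\otimes Q\to\circ$, where $T^\dagger$ expands $T$ and $Q$ expands $R^\perp$. By (F4), Lemma 9 and its dual,

$$T\xrightarrow{\ \text{g↑, b↑, w↑}\ }T^\dagger\xrightarrow{\ \text{core}\ }Q^\perp\xrightarrow{\ \text{w↓, b↓, g↓}\ }R. \tag{6}$$

Lemma 10, applied to the middle part, gives form IV.

For form III, consider the formula at the end of the e↓ phase of this derivation. It is a padding of $T^\dagger$ by pockets built from $\circ$, $\otimes$ and $!$. Such pockets are expansions of every formula $!B$.

Let $T_1$ be $T\otimes\, !\circ$ with every subformula $?B$ replaced by $?(B\otimes\, !\circ)$. By induction on the generation of $T^\dagger$, the padded formula is an expansion of $T_1$. So we may replace the first four phases by e↓ steps from $T$ to $T_1$, followed by the derivation of Lemma 9. Doing the dual at the bottom gives form III.

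Finally, apply Lemma 10 to the part between the b↑ and b↓ phases. This turns IV into II, and III into I. Everything after Proposition 7 has polynomial overhead.

**(2) implies (3)** trivially.

**(3) implies (4).** Let $\delta_a(F)$ be the number of occurrences of $a$ in $F$, minus the number of occurrences of $a^\perp$, counting only those outside all modalities. Only b↑ and b↓ can change $\delta_a$.

Suppose $\circ\to a$ has one of the four forms. Up to the end of the b↑ phase there are no atoms, so $\delta_a=0$ there. From the start of the b↓ phase onward, only b↓, g↓ and e↑ occur. Reading upward from $a$, no atom in this part lies under a modality, so $\delta_a=1$ there. This is a contradiction.

**(4) implies (1).** Suppose $\circ\to a\otimes a^\perp$ is flatly derivable. Then (F2), b↑ and (F1) give

$$\circ\to\ !a\otimes\, ?a^\perp\to\ !a\otimes a\otimes\, ?a^\perp\to a.$$

This proves Theorem 2. ∎

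**The upper bound of Theorem 1.** We must check that the base of SNEL is acyclic. Use Sobociński's three truth values $-1<0<1$, with $\circ=0$ and $x^\perp=-x$. Let $x\otimes y$ be $-1$ if either argument is $-1$, and $\max(x,y)$ otherwise. Let $⅋$ be its dual. Let $x\triangleleft y$ be $x$ if $x\ne0$, and $y$ otherwise.

These operations are monotone and associative, they satisfy the equations, and $\triangleleft$ is self-dual. No rule decreases the value:

- For ai↓, we have $x ⅋ (-x)\ge0$.
- For s, the cases $C=0$ and $C=1$ are immediate. If $C=-1$, the premise exceeds $-1$ only when $A=1$ and $B\ge0$, and then the conclusion is $1$.
- For q↓, if $A ⅋ C=-1$ the premise is $-1$. If $A ⅋ C=1$ the conclusion is $1$. Otherwise $A=C=0$, and the two sides are equal.
- The up rules follow by duality.

For $a=1$, the formula $a\otimes a^\perp$ has value $-1$. So it is not derivable from $\circ$.

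**The lower bound of Theorem 1.** Let $D_i=a_i\multimap(a_{i+1}\otimes a_{i+1})$, and put

$$T_k=a_0\otimes\, !D_0\otimes\dots\otimes\, !D_{k-1}\otimes\, !a_k^\perp .$$

The core derives $!A\otimes\, !B\to\ !(A\otimes B)$, by p↑, (F1), e↑ and (F4). So there is a constant-size derivation

$$!D_i\otimes\, !a_{i+1}^\perp\ \to\ !D_i\otimes\, !!a_{i+1}^\perp\ \to\ !(D_i\otimes\, !a_{i+1}^\perp)\ \to\ !a_i^\perp .$$

Hence $T_k\to\circ$ has a derivation of size $O(k^2)$.

Take any derivation $T_k\to\circ$ in one of the four forms, and let $P$ be the formula ending its b↑ phase. No atoms occur from the start of the b↓ phase onward. So $\delta_{a_i}(P)=0$ for all $i$.

Before $P$, only e↓, g↑ and b↑ occur. These rules keep the three atoms of each copy of $D_i$ under the same modalities. So the atoms of $P$ outside modalities are $a_0$, those of some number $m_i$ of whole copies of each $D_i$, and $m_k$ copies of $a_k^\perp$. The balance conditions give $m_0=1$ and $m_{i+1}=2m_i$. Thus $|P|\ge2^k$. ∎

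## 8. Proof of Theorem 3

### (a) NEL

NEL consists of s and the down rules of SNEL, and its proofs start from $\circ$. We use the admissibility of the core up rules, proved by splitting in [GS11]:

> If $\circ\to F$ is derivable in the core of SNEL, then it is derivable using only ai↓, e↓, s, q↓ and p↓.

Expand general cuts by (F1), and apply (6) with $T=\circ$. We get a core derivation $\circ\to F$, followed by down rules, of total size $2^{n^{O(1)}}$. Replace the core part using the quoted result, and delete the steps whose premise and conclusion are equal modulo the equations of [SG11].

The new core part has size polynomial in $|F|$. Indeed, ai↓, e↓ and p↓ increase the number of occurrences of atoms and modalities. A remaining s or q↓ step preserves these occurrences, and strictly increases the number of pairs of them whose least common ancestor is a $⅋$. So there are $O(|F|^3)$ steps. Once redundant units are removed, each formula has size $O(|F|)$. ∎

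### (b) The sequent calculus

Here formulas are those of LL, with the usual four units and without mix. Fix a one-sided proof of $G$ of size $n$. Let $M$ consist of $G$ and all $B$ such that $!B$ or $?B^\perp$ occurs in the proof.

**Boxes.** Each promotion with conclusion $\vdash\ ?\Gamma^\perp,\,!A$ gives a box $\Gamma\Rightarrow A$. List each box after those lying above it in the proof, and end with ${}\Rightarrow G$.

Each box has a polynomial-size MALL proof, with cuts and atomic identities, of $\vdash[\Gamma]^\perp,A^\flat$. Here $[\Gamma]^\perp$ denotes a list of negated atoms. This proof uses the extra axioms

$$\vdash[B]^\perp,B^\flat\qquad\vdash[B]^\perp,1\qquad\vdash[B]^\perp,[B]\otimes[B]\qquad\vdash[\Gamma']^\perp,[A'],$$

where $\Gamma'\Rightarrow A'$ is an earlier box. To obtain it, replace inner promotions by axioms of the fourth kind. Replace derelictions, weakenings and contractions by cuts against the first three kinds. Section 4 applies to this list of boxes.

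**An auxiliary calculus.** Add an atom $k_\Lambda$ for each $\Lambda\subseteq M$. Sequents have the form $\Theta\vdash\Delta$, with $\Theta\subseteq M$. We take the MALL rules, with the same $\Theta$ in premises and conclusion. Identity is restricted to the original atoms, and cut to formulas without modalities. We add:

$$\frac{\Theta\vdash\Delta,C^\perp}{\Theta\vdash\Delta}\ (\text{use};\ C\in\Theta)\qquad\frac{\Theta\cup\{C\}\vdash\Delta}{\Theta\vdash\Delta,?C^\perp}\ (?)\qquad\frac{\Theta\vdash A}{\Theta\vdash\ !A}\ (!)$$

$$\frac{}{\Theta\vdash k_\Lambda}\ (\Lambda\subseteq\Theta)\qquad\qquad\frac{\Theta\cup\Lambda\vdash\Delta}{\Theta\vdash\Delta,k_\Lambda^\perp}.$$

Define the *weight* of a proof as follows. A cut adds the weights of its premises. The & rule takes their maximum plus one. Every other rule takes their sum plus one. Enlarging $\Theta$ throughout a proof preserves its weight.

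*Cuts can be eliminated without increasing the weight.* It suffices to treat a cut between cut-free proofs. We use induction on the sum of their weights.

- Neither proof ends in (!), because the cut formula has no modality.
- If one proof is an identity, take the other.
- If the cut formula is not principal on one side, permute the cut upward there, enlarging $\Theta$ on the other side if necessary. At & this duplicates the other proof, but the weight takes a maximum. At ⊤ the cut disappears.
- The principal MALL cases give at most two successive cuts, each of smaller weight.
- In the principal case for $k_\Lambda$ we have $\Lambda\subseteq\Theta$. So the premise of the $k^\perp_\Lambda$ rule is already the required sequent.

**Translation.** For a state $\sigma$ over $\Theta$, put

$$[B]_\sigma=\bigoplus\{k_\Lambda:\ \Lambda\supseteq\Theta,\ B\in X_\sigma(\Lambda)\}.$$

The sum is nonempty, since $\Lambda=M$ qualifies. Bracket it as a binary tree of depth at most $|M|$. Let $A^\sigma$ be $A^\flat$ with each $[B]$ replaced by $[B]_\sigma$.

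For $\Lambda\supseteq\Theta$ we have three derived rules.

- **(in)** If $B\in X_\sigma(\Lambda)$, then $\Lambda\vdash[B]_\sigma$, with weight $O(|M|)$.
- **(out)** Suppose $\Lambda'\vdash\Delta$ for every $\Lambda'\supseteq\Lambda$ with $B\in X_\sigma(\Lambda')$. Then $\Lambda\vdash\Delta,[B]_\sigma^\perp$. For the summand $k_{\Lambda''}$, use $\Lambda'=\Lambda\cup\Lambda''$ and Lemma 6(a). The weight is the maximum over the premises, plus $O(|M|)$.
- **(conv)** Let $\tau$ be another state over a subset of $\Lambda$. Suppose $X_\tau(\Lambda')$ and $X_\sigma(\Lambda')$ agree on $\mathrm{Top}(A)$ for all $\Lambda'\supseteq\Lambda$. Then $\Lambda\vdash(A^\tau)^\perp,A^\sigma$, with polynomial weight. To see this, expand the identity on $A^\flat$, and use (out) and (in) at the atoms $[B]$.

**Claim.** If $\sigma$ is a state over $\Theta$ and $A\in X_\sigma$, then $\Theta\vdash A^\sigma$ and $\Theta\vdash A$ have proofs of weight $2^{n^{O(1)}}$.

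We use induction on $h(\sigma,A)$. Let $B\in\mathrm{Top}(A)$. By (?) and (in), we have $\Theta\vdash\ ?B^\perp,[B]_\sigma$. By (out), (!) and the induction hypothesis for the pairs $(\sigma[\Lambda'],B)$, we have $\Theta\vdash\ !B,[B]_\sigma^\perp$. Placing these proofs at the leaves of an expanded identity gives

$$\Theta\vdash A^\perp,A^\sigma\qquad\text{and}\qquad\Theta\vdash(A^\sigma)^\perp,A.$$

By the second sequent and a cut, it suffices to prove $\Theta\vdash A^\sigma$. If $A\in\Theta$, apply (use) to the first sequent.

Otherwise take $\tau$ and $\beta=(\Gamma\Rightarrow A)$ from Lemma 6(b), with $\Lambda=\Theta$. Substitute $[B]_\tau$ for $[B]$ in the MALL proof of $\beta$. We prove its leaves under $\Theta$ as follows.

- Identities on the atoms $[B]$, weakenings and contractions follow from (out) and (in).
- So do box axioms, because each $X_\tau(\Lambda')$ respects the boxes before $\beta$.
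- For a dereliction, (out) requires $\Lambda'\vdash B^\tau$ whenever $B\in X_\tau(\Lambda')$. Since $\rho(\tau[\Lambda'])<\rho(\sigma)$, the induction hypothesis gives $\Lambda'\vdash B^{\tau[\Lambda']}$. The states $\tau$ and $\tau[\Lambda']$ give the same sets on all supersets of $\Lambda'$, so a cut with (conv) gives $\Lambda'\vdash B^\tau$.

Since $\Gamma\subseteq X_\tau$, we can cut away the formulas $[B]_\tau^\perp$ with $B\in\Gamma$, using (in). This gives $\Theta\vdash A^\tau$. A cut with (conv) gives $\Theta\vdash A^\sigma$.

Each level of the induction multiplies the weight bound by $n^{O(1)}$, and there are $n^{O(1)}$ levels. This proves the claim.

**Conclusion.** Since $G\in\mathrm{cl}(\emptyset)$, there is a cut-free proof of $\emptyset\vdash G$ of weight $\omega\le2^{n^{O(1)}}$. Its right-hand sides contain only subformulas of $G$, so no atom $k_\Lambda$ occurs in it.

Its height is at most $\omega$. So it has at most $2^\omega$ rule instances, and each sequent has size polynomial in $\omega+n$. If $G$ contains no &, it has exactly $\omega$ rule instances.

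Read $\Theta\vdash\Delta$ as $\vdash\ ?\Theta^\perp,\Delta$. Each rule becomes $O(|M|)$ cut-free LL rules, after inserting weakenings, contractions and derelictions. This gives both bounds. ∎

For MELL the bound is optimal in the sense of Theorem 1. In $T_k$, replace $!a_k^\perp$ by $!(a_k\multimap1)$. Then $T_k\multimap1$ has a proof with cuts of size $O(k^2)$. A cut-free proof has no promotions, and balancing its atoms forces $2^k$ derelictions. We do not claim that the double-exponential bound for full LL is optimal.
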